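\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\newtheorem{remark}[Th]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\lift}[1]{\overline{#1}}

\title{The Hopf conjecture with finite symmetry of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

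\begin{document}

\maketitle
\begin{abstract}
We show that a closed positively curved manifold of even dimension $n$ has positive Euler characteristic if its isometry group contains $(\Z/q)^3$, where $q$ is a power of $2$ or $3$ exceeding a constant that depends only on $n$. Thus the $3$-torus in the theorem of Nienhaus and Wulle can be replaced by a finite subgroup.
\end{abstract}

\section{Introduction}

Hopf's conjecture predicts that closed even-dimensional manifolds of positive sectional curvature have positive Euler characteristic. It was recently disproved by Guo, Fang and Lu \cite{GFL}, and Wulle \cite{Wul} gave a counterexample on $S^7\times S^7$ with an isometric circle action; see also \cite{LP}. On the other hand, Nienhaus and Wulle \cite{NW} proved the conjecture for manifolds with an effective isometric $T^3$-action. We show that their result does not need any continuous symmetry.

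\begin{maintheorem}\label{main:Hopf}
For every even $n$ there is a number $s(n)$ with the following property. Let $M$ be a closed positively curved $n$-manifold with an effective isometric action of $(\Z/p^s)^3$, where $p\in\{2,3\}$ and $s\ge s(n)$. Then $\chi(M)>0$.
\end{maintheorem}

All these groups lie in $T^3$, so Theorem \ref{main:Hopf} contains the theorem of \cite{NW} just quoted. It also applies to $T^2\times\Z/p^s$, to $S^1\times(\Z/p^s)^2$, and to manifolds whose isometry group is finite. We assume no bound on pinching or volume, so one cannot simply pass to a smooth limit with a torus action.

Fix $p$, and write $T_s\cong(\Z/p^s)^3$ for the group of $p^s$-torsion points of $T^3$. Theorem \ref{main:Hopf} is a consequence of the following statement about fixed point sets.

\begin{maintheorem}\label{main:Fix}
For $p\in\{2,3\}$ and $n$ even there is a number $s$ with the following property. If $T_s$ acts effectively and isometrically on a closed oriented positively curved $n$-manifold $M$, then for some $j\le s$ the fixed point set $M^{T_j}$ is nonempty, it has Euler characteristic $\chi(M)$, and its homology groups of odd degree are finite and contain no element of order $p^s$.
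\end{maintheorem}

For torus actions, the rank needed for the Hopf conjecture was first linear in the dimension \cite{PS,RS}, and then logarithmic by work of Kennard \cite{Ken}, which builds on Wilking's Connectedness Lemma \cite{Wil}. Kennard, Wiemeler and Wilking \cite{KWW} lowered it to five, Nienhaus \cite{Nie} to four, and Nienhaus and Wulle \cite{NW} to three. For finite groups, Rong and Su \cite{RS} and Su and Wang \cite{SW} treat $(\Z/p)^k$, with $p$ large in terms of $n$ and $k$ growing linearly in $n$.

Theorem \ref{main:Hopf} also restricts the nonabelian symmetries of counterexamples.

\begin{maincor}\label{main:groups}
Let $M$ be a closed positively curved manifold of even dimension $n$ with $\chi(M)\le0$. Then every finite $2$-group or $3$-group of isometries of $M$ has an abelian subgroup which is generated by two elements and whose index is bounded in terms of $n$.
\end{maincor}

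By Wulle's example, Theorem \ref{main:Hopf} fails in rank one. We do not decide the case of rank two, not even for $T^2$. The obstacle is a fixed point component with weights $\alpha,\beta,\alpha+\beta$, where no transverse intersection is available. For $p\ge5$ the same obstacle occurs in rank three, see Remark \ref{rem:five}. Our proof uses compactness and gives no explicit value for $s(n)$.

We now outline the argument. The character group of $\TT=\bigcup_s T_s$ is $\Z_p^3$, where $\Z_p$ denotes the $p$-adic integers. Two characters agree on $T_s$ exactly if they are congruent modulo $p^s$. Hence along a sequence of counterexamples to Theorem \ref{main:Fix} the isotropy weights subconverge in $\Z_p^3$, even though the manifolds need not converge. Localization for finite groups cannot tell rational classes from torsion classes of high order, so we measure both at once.

\begin{Def*}
For a closed manifold $F$, let $\eps(F)\in\{0,1,\dots,\infty\}$ be the supremum of all $e$ such that $H_i(F,\Z)$ surjects onto $\Z/p^e$ for some odd $i$.

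A \emph{weight system} is a finite list $\Omega=(\chi_1,\dots,\chi_r)$ of nonzero elements of $\Z_p^3$ spanning $\Q_p^3$. A \emph{realization of level $s$} is a closed oriented positively curved manifold $M$ with an isometric $T_s$-action, together with a fixed point component $F$, such that $\eps(F)\ge s$ and the normal representation at $F$ is isomorphic to $\bigoplus_i\C_{\chi_i}$ as a real representation of $T_s$. We call $\Omega$ \emph{realizable in dimension $n$} if it has $n$-dimensional realizations of arbitrarily high level.
\end{Def*}

Our main technical result is

\begin{maintheorem}\label{main:weights}
If $p\in\{2,3\}$, no weight system is realizable in any even dimension.
\end{maintheorem}

The frame of the proof is taken from \cite[Section 2 and Appendix A]{NW}. In a counterexample of least dimension one writes $F$ as a transverse intersection, uses localization to carry its orientation class to a second fixed point component $C$, compares the weights at $F$ and $C$ by characteristic classes, and contradicts Frankel's theorem. However, \cite{NW} uses the ordering of the real numbers twice, and both steps fail over $\Q_p$ in general.

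The first is the Sylvester--Gallai theorem. We replace it by reducing the weights modulo $p$, an idea that for $p=2$ goes back to \cite{KWW}. The second is that integers $k_i$ vanish if $\sum k_i^2=0$, or if $\sum k_i=0$ and they differ by at most one. Instead, we use three Chern classes to show that the first three power sums of the $k_i$ vanish, and minimality to show that the $k_i$ take at most $p$ values. For $p\le3$ this suffices.

\section{Abelian groups}

Manifolds are connected, except for fixed point sets, and a point counts as positively curved. Fixed point components of isometric actions are totally geodesic, so they are determined by their tangent space at one point. We write $v_p$ for the $p$-adic valuation.

We use the following classical results on a closed positively curved manifold $N$ of dimension $d$.
\begin{itemize}
\item If $d$ is even and $N$ is oriented, then $N$ is simply connected (Synge), and every orientation preserving isometry has a fixed point (Weinstein \cite{Wei}).
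\item Let $N_1,N_2\subset N$ be closed totally geodesic submanifolds of codimensions $k_1\le k_2$ with $k_1+k_2\le d$. Then they intersect (Frankel \cite{Fra}), and $N_1\cap N_2\into N_2$ is $(d-k_1-k_2)$-connected (Connectedness Lemma, \cite[Theorem 2.1]{Wil}).
\item There is a constant $B=B(n)$ such that, if $d\le n$ and $P$ is a finite $p$-group of isometries of $N$, then
\begin{equation}\label{eq:betti}
\dim H_*(N^P,\FF_p)\le\dim H_*(N,\FF_p)\le B.
\end{equation}
The first inequality is Smith theory \cite[Chapter III]{Bre} and the second is Gromov's theorem \cite{Gro}.
\end{itemize}

\begin{remark}\label{rem:complex}
Let $C$ be a fixed point component of a finite abelian group acting isometrically on $N$, and suppose that all normal weights at $C$ have order greater than two. Choose one character from each conjugate pair that occurs. The normal bundle is then isomorphic to the sum of the corresponding eigenbundles of its complexification, so it is complex. If $N$ is oriented and even-dimensional, then so is $C$, and $C$ is simply connected by Synge's theorem.
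\end{remark}

Realizable weight systems arise as limits.

\begin{lemma}\label{lem:limit}
Let $M_\nu$ be closed oriented positively curved $n$-manifolds with isometric $T_{s_\nu}$-actions. Let $F_\nu$ be fixed point components with normal representations $\bigoplus_{i=1}^r\C_{\chi_{i,\nu}}$, where $\chi_{i,\nu}\in\Z_p^3$. Suppose that $s_\nu\to\infty$, that $\eps(F_\nu)\to\infty$, and that $(\chi_{1,\nu},\dots,\chi_{r,\nu})$ converges to a weight system $\Omega$. Then $\Omega$ is realizable in dimension $n$.
\end{lemma}

\begin{proof}
Take any $s$ such that no member $\chi_i$ of $\Omega$ vanishes modulo $p^s$. For large $\nu$ we have $s_\nu\ge s$, $\eps(F_\nu)\ge s$ and $\chi_{i,\nu}\equiv\chi_i$ modulo $p^s$. As $T_s$ fixes no nonzero normal vector, $F_\nu$ is also a fixed point component of $T_s$. This is a realization of level $s$.
\end{proof}

From now on $p\in\{2,3\}$. We prove Theorem \ref{main:weights} by contradiction.\\[2mm]
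\noindent\textbf{Reduction:} Let $n$ be the least even dimension in which some weight system is realizable.

\begin{lemma}\label{lem:unimodular}
If $\Omega$ is realizable in dimension $n$, then the $\Z_p$-module generated by any three linearly independent members of $\Omega$ contains all of $\Omega$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be this module. It has finite index in $\Z_p^3$, so it consists exactly of the characters that are trivial on some finite group $H\subset\TT$. Take a realization $(M,F)$ of high level $s$. Then $H\subset T_s$, and $F$ is simply connected by Remark \ref{rem:complex}. Let $N$ be the component of $M^H$ containing $F$. It is $T_s$-invariant and even-dimensional, and the normal weights of $F$ in $N$ are the members of $\Omega$ that lie in $\Lambda$.

If $N$ is not orientable, replace it by its orientation cover, to which the action lifts by taking differentials. The component $F$ lifts diffeomorphically. Its lifts are fixed, because $T_s$ preserves the orientation of $T_xN$ for $x\in F$. Thus $\Omega\cap\Lambda$ is realizable in dimension $\dim N$, and minimality gives $\Omega\subset\Lambda$.
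\end{proof}

Fix a weight system $\Omega$ that is realizable in dimension $n$. Let $\Lambda$ be the module it generates and $H\subset\TT$ its annihilator. In a realization of high level, $H$ acts trivially. The group $\TT/H$ is isomorphic to $\TT$ and has character group $\Lambda$. If $H\subset T_h$, then the $p^s$-torsion of $\TT/H$ lies in $T_{s+h}/H$. Passing to $\TT/H$, we may therefore assume $\Lambda=\Z_p^3$. Now any three independent members of $\Omega$ form a basis of $\Z_p^3$.

\begin{lemma}\label{lem:SG}
Some line in $\PP^2(\Q_p)$ contains exactly two points of $\PP(\Omega)$.
\end{lemma}

\begin{proof}
Every independent subset of $\Omega$ extends to a basis of $\Z_p^3$. So a subset of $\Omega$ is independent over $\Q_p$ if and only if its reduction is independent over $\FF_p$. Reduction is thus a bijection from $\PP(\Omega)$ to a non-collinear set $S\subset\PP^2(\FF_p)$, and it preserves collinearity in both directions.

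Suppose that no line contains exactly two points of $S$. Any non-collinear set with this property has at least seven points. Indeed, it contains three points on a line and a point off that line, and each of the three joining lines contains a further point.

If $p=2$, then $S=\PP^2(\FF_2)$. So $\PP(\Omega)$ contains a quadrangle whose three diagonal points are collinear. In suitable coordinates these are $(1,1,0)$, $(1,0,1)$, $(0,1,1)$, which have determinant $-2\neq0$. This is a contradiction.

If $p=3$, every line has four points, so no line contains exactly two points of the complement of $S$ either. The complement has at most six points and is therefore collinear. Hence $S$ contains an affine plane $\FF_3^2$. Let $x_{i,j}\in\PP(\Omega)$ correspond to $(i,j)\in\FF_3^2$, and let $L_i\subset\PP^2(\Q_3)$ be the line through $x_{i,0},x_{i,1},x_{i,2}$. The points $x_{0,j},x_{1,k},x_{2,l}$ are collinear when $j+k+l=0$.

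Project $L_1$ to $L_2$ from $x_{0,0}$, and back to $L_1$ from $x_{0,1}$. This projective automorphism of $L_1$ sends $x_{1,k}$ to $x_{1,k-1}$, so it has order three. It fixes $L_1\cap L_2$, so it is an affine map of order three of a line over $\Q_3$. Its linear part must be a primitive cube root of unity. But $\Q_3$ contains none, since $-3$ is not a square.
\end{proof}

Choose $\alpha,\beta\in\Omega$ representing the two points on such a line, and complete them to a basis by some $\gamma\in\Omega$. By Lemma \ref{lem:unimodular}, each member of $\Omega$ in the span of $\alpha,\beta$ has the form $u\alpha$ or $u\beta$ with $u\in\Z_p^\times$. Let $a$ and $b$ be the numbers of members of these two kinds, labelled so that $a\le b$.

In a realization $(M,F)$ of level $s$, let $K_\alpha,K_\beta,K_\gamma\subset T_s$ be the kernels of $\alpha,\beta,\gamma$. Let $M'$, $F_\alpha$ and $F_\beta$ be the fixed point components of $K_\alpha\cap K_\beta$, $K_\alpha$ and $K_\beta$ that contain $F$. Put $f=\dim F$ and $G=K_\beta\cap K_\gamma$. Then $G$ is cyclic of order $p^s$, the character $\alpha$ is faithful on $G$, and $T_s=G\times K_\alpha$.

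\begin{lemma}\label{lem:transverse}
There is $s_0=s_0(\Omega)$ such that the following holds for $s\ge s_0$. The manifolds $F_\alpha$, $F_\beta$, $M'$ have dimensions $f+2a$, $f+2b$, $f+2a+2b$. Like $F$, they do not change if the action is restricted to $T_{s'}$ with $s_0\le s'\le s$. The normal weights of $K_\alpha$ at $F_\alpha$ have order greater than two, and $F_\alpha$ is orientable. Finally $F_\alpha\cap F_\beta=F$, and $F\into F_\alpha$ is $f$-connected.
\end{lemma}

\begin{proof}
Write the members of $\Omega$ in the basis $\alpha,\beta,\gamma$, and choose $s_0$ so that each nonzero coordinate has valuation at most $s_0-2$. A member of $\Omega$ is then trivial on one of our subgroups exactly if the relevant coordinates vanish in $\Z_p$. Otherwise it has order greater than two on that subgroup. This determines the tangent spaces along $F$, and Remark \ref{rem:complex} gives orientability. By the Connectedness Lemma in $M'$, the inclusion $F_\alpha\cap F_\beta\into F_\alpha$ is $f$-connected. Since $\eps(F)>0$ we have $f>0$. So the intersection is connected and equals $F$.
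\end{proof}

\subsection{Preliminaries: fixed point sets}

The next two lemmas hold for every even $n$. The first replaces Berger's fixed point theorem for tori. The second separates the isotropy groups that behave like finite subgroups of a torus from those that behave like the whole torus. Counting arguments of this kind are familiar from work on the Jordan property, for example \cite{Mun}.

\begin{lemma}\label{lem:fixedpoint}
Let a finite $p$-group $P$ act isometrically on a closed positively curved manifold $N$ of even dimension $d\le n$. Then a subgroup of index at most $(2B)^{d/2}$ has a fixed point.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. After passing to the orientation cover, or to a subgroup of index at most two, $N$ is oriented and $P$ preserves the orientation. If $P$ acts trivially we are done. Otherwise its image in the isometry group has a central element $g\neq1$. By Weinstein's theorem $N^g$ is nonempty. Its components have even positive codimension, and by \eqref{eq:betti} there are at most $B$ of them. Apply the induction hypothesis to one component and its stabilizer in $P$.
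\end{proof}

\begin{lemma}\label{lem:gap}
Let $P_0\subset P_1\subset\cdots$ be finite $p$-groups. Let $X_\nu$ be closed positively curved manifolds of dimension at most $n$ with isometric $P_{s_\nu}$-actions, where $s_\nu\to\infty$. After passing to a subsequence and lowering the $s_\nu$, still with $s_\nu\to\infty$, there is a constant $c\ge1$ such that $X_\nu^{P_c}=X_\nu^{P_{s_\nu}}$ for all $\nu$.
\end{lemma}

\begin{proof}
Record the numbers of components of $X_\nu^{P_j}$ of dimensions $n,n-1,\dots,0$. By \eqref{eq:betti} this is a vector in $\{0,\dots,B\}^{n+1}$. Call $j$ a jump if $X_\nu^{P_j}\ne X_\nu^{P_{j-1}}$. At a jump some components are replaced by components of smaller dimension or disappear, so the vector decreases lexicographically. Hence there are fewer than $(B+1)^{n+1}$ jumps.

Along a subsequence the number of jumps is constant, and for each $i$ the $i$-th jump is either constant or tends to infinity. Choose $c$ above the constant jumps, lower $s_\nu$ below all the others, and discard the finitely many $\nu$ with $s_\nu<c$.
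\end{proof}

\subsection{Preliminaries: equivariant cohomology}\label{sec:cohomology}

In this subsection $X$ is a closed oriented positively curved manifold of even dimension at most $n$. A cyclic group $G$ of order $p^s$, with faithful character $\alpha$, acts isometrically on $X$. We assume:
\begin{enumerate}
\item[(i)] All isotropy groups other than $G$ have order at most $p^c$, where $c\ge1$ and $m:=s-1-3cn^2\ge0$.
\item[(ii)] $F$ is a component of $X^G$ of dimension $f$ and codimension $2a>0$. Its normal weights are faithful, and $F\into X$ is $f$-connected.
\item[(iii)] $\eps(F)\ge s$.
\end{enumerate}
By (i), every normal weight $l\alpha$ at a component $C$ of $X^G$ has $v_p(l)\le c$, and hence order greater than two. So $G$ preserves the orientation. By Remark \ref{rem:complex}, every such $C$ is even-dimensional and simply connected, with complex normal bundle. In particular $H_1(F,\Z)=H_{f-1}(F,\Z)=0$, so (iii) gives $f\ge6$.

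Cohomology is taken with coefficients in $R=\Z/p^{s-1}$. We write $[C]$ for the orientation class in the top cohomology group of $C$.

\begin{lemma}\label{lem:duality}
Let $C$ be a closed oriented manifold of even dimension $d$.
\begin{enumerate}
\item The group $H^{\mathrm{odd}}(C)$ has exponent $p^{\min(s-1,\,\eps(C))}$.
\item If $z\in H^i(C)$, and $\mu\in R$ has additive order at most that of $z$, then $zy=\mu[C]$ for some $y\in H^{d-i}(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^i(C)\cong\operatorname{Hom}(H_i(C,\Z),R)\oplus\operatorname{Ext}(H_{i-1}(C,\Z),R)$. By duality, $H_{i-1}(C,\Z)$ and $H_{d-i}(C,\Z)$ have the same torsion. As $d-i$ is odd when $i$ is, the first claim follows.

The ring $R$ is self-injective, so Poincar\'e duality identifies $H^i(C)$ with $\operatorname{Hom}(H^{d-i}(C),R)$. The image of the homomorphism given by $z$ is the subgroup of $R$ whose order is that of $z$, and this subgroup contains $\mu$.
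\end{proof}

We have $H^*(BG)=\Lambda_R[\theta]\otimes R[t]$, where $\theta$ has degree one and $t$ is the first Chern class of $\alpha$. For $p=2$, note that the relation $\theta^2=2^{s-1}t$, which holds with coefficients $\Z/2^s$, becomes $\theta^2=0$ over $R$; see \cite[Example 3.41]{Hat}. This module is free, so the K\"unneth formula gives
\[
H^*_G(C)/(\theta)=H^*(C)[t]
\]
for every component $C$ of $X^G$. For $w\in H^*_G(X)$ we write $w|_C$ for its image in this quotient. An element of degree $2d$ in $H^*(C)[t]$ has the form $\lambda t^d+\eta$, with $\lambda\in R$ and $\eta\in H^{\ge2}(C)[t]$. We call $\lambda$ its \emph{leading coefficient}.

\begin{lemma}\label{lem:division}
Let $I\subset H^*(C)[t]$ be the zero ideal or the ideal $H^{\ge6}(C)[t]$. If $z$ has even degree and leading coefficient $\lambda$, then $zv\in I$ implies $\lambda^nv\in I$.
\end{lemma}

\begin{proof}
Write $z=\lambda t^d+\eta$. Since $\eta^n=0$, the element $(\lambda t^d)^n=(\lambda t^d)^n-(-\eta)^n$ is a multiple of $z$. Moreover $t$ is not a zero divisor modulo $I$.
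\end{proof}

\begin{lemma}\label{lem:lifts}
There are classes $x,y\in H^*(F)$ of odd degree with $xy=[F]$, and the restriction $H^i_G(X)\to H^i_G(F)$ is an isomorphism for $i\le f$.
\end{lemma}

\begin{proof}
The classes $x,y$ exist by (iii) and Lemma \ref{lem:duality}. The inclusion of Borel constructions is $f$-connected by (ii). So restriction is bijective for $i<f$ and injective for $i=f$. The group $H^f_G(F)$ is spanned by $xy\otimes1$ and by the classes $z\otimes h$ with $\deg z<f$ and $h\in H^*(BG)$. These lie in the image, because the image is an $H^*(BG)$-subalgebra.
\end{proof}

For $z\in H^*(F)$, let $\lift z\in H_G^{\le f}(X)$ be the class restricting to $z\otimes1$. This lift is additive and injective, and it respects products of total degree at most $f$. The next lemma is a version of the Atiyah--Bott localization argument \cite{AB} with bounded denominators.

\begin{lemma}\label{lem:second}
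There is a component $C\ne F$ of $X^G$ with $p^m\,\lift{[F]}|_C\ne0$. It satisfies $\eps(C)>m$ and $\lift{[F]}|_C\in H^{\ge6}(C)[t]$.
\end{lemma}

\begin{proof}
Let $W$ be the sum of $n$ copies of the character $p^c\alpha$. The manifold $U=X\setminus X^G$ is a $G$-CW complex of dimension at most $n$, and by (i) its isotropy groups act trivially on $W$. The unit sphere of $W$ is $(2n-2)$-connected, so we can construct an equivariant map from $U$ to this sphere cell by cell. Hence the Euler class $p^{cn}t^n$ of $W$ vanishes in $H_G^*(U)$.

Put $w=\lift{[F]}$. Then $p^{cn}t^nw$ comes from $H^*_G(X,U)$. By the Thom isomorphism it is a sum of push-forwards of classes in the groups $H^*_G(C)$, where $C$ ranges over the components of $X^G$. Let $v_C$ be the images of these classes in $H^*(C)[t]$, and let $e_C$ be the images of the equivariant Euler classes of the normal bundles. Restricting to $C$ and integrating over $X$ give
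\begin{equation}\label{eq:loc}
e_Cv_C=p^{cn}t^n\,w|_C,\qquad \sum_C\int_Cv_C=0\in R[t].
\end{equation}
For the second equation we used that $\int_Xw\in H^{-2a}(BG)=0$.

The leading coefficient $\lambda_C$ of $e_C$ is the product of the numbers $l$, taken over the normal weights $l\alpha$ at $C$. So $\lambda_C$ divides $p^{cn}$, and $\lambda_F$ is a unit. As $e_F[F]=\lambda_Ft^a[F]$, Lemma \ref{lem:division} and \eqref{eq:loc} show that
\[
v_F=\lambda_F^{-1}p^{cn}t^{n-a}[F].
\]
Suppose that $p^mw|_C=0$ for all $C\ne F$. Then $p^{m+cn^2}v_C=0$ for these $C$, again by Lemma \ref{lem:division}. The second equation in \eqref{eq:loc} now gives $p^{m+cn^2+cn}=0$ in $R$. This is false, since $m+cn^2+cn<s-1$.

Hence $p^mw|_C\ne0$ for some $C\neq F$. We have $w|_C=\lift x|_C\,\lift y|_C$, and both factors lie in $H^{\mathrm{odd}}(C)[t]$. So $p^m$ does not annihilate $H^{\mathrm{odd}}(C)$, and $\eps(C)>m$ by Lemma \ref{lem:duality}. Since $H^1(C)=0$, both factors lie in $H^{\ge3}(C)[t]$, which gives the last claim.
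\end{proof}

\begin{lemma}\label{lem:leading}
Let $C$ be as in Lemma \ref{lem:second}, let $z\in H^d(F)$ with $d\in\{2,4,6\}$, and let $\lambda$ be the leading coefficient of $\lift z|_C$. Then $\lambda^{n^2}\,\lift{[F]}|_C=0$.
\end{lemma}

\begin{proof}
Write $f=kd+j$ with $0\le j<d$. Then $1\le k\le n/2$ and $j\le4$. The lift of $z^k$ has leading coefficient $\lambda^k$ at $C$, so the additive order of $\lambda^k$ is at most that of $z^k$. By Lemma \ref{lem:duality} there is $z'\in H^j(F)$ with $z^kz'=\lambda^k[F]$. Lifting and restricting gives
\[
(\lift z|_C)^k\;\lift{z'}|_C=\lambda^k\,\lift{[F]}|_C\in H^{\ge6}(C)[t].
\]
By Lemma \ref{lem:division}, the class $\lambda^{kn}\,\lift{z'}|_C$ lies in $H^{\ge6}(C)[t]$. It has degree at most four, so it vanishes. Multiplying the displayed equation by $\lambda^{kn}$ yields $\lambda^{k(n+1)}\lift{[F]}|_C=0$, and $k(n+1)\le n^2$.
\end{proof}

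\begin{cor}\label{cor:chern}
Let $C$ be as in Lemma \ref{lem:second}. Let $E\to X$ be a $G$-equivariant complex vector bundle such that $G$ acts trivially on $E|_F$, and let $k_1\alpha,\dots,k_r\alpha$, with $k_i\in\Z$, be its weights at $C$. Then the elementary symmetric polynomials $\sigma_j$ satisfy
\[
v_p\big(\sigma_j(k_1,\dots,k_r)\big)>m/n^2\qquad\text{for }j=1,2,3.
\]
\end{cor}

\begin{proof}
The equivariant Chern class $c_j^G(E)$ restricts to $c_j(E|_F)\otimes1$ on $F$. Since $2j\le f$, it is the lift of $c_j(E|_F)$. Its leading coefficient at $C$ is $\sigma_j(k_1,\dots,k_r)$. By Lemma \ref{lem:leading} the $n^2$-th power of this integer annihilates $\lift{[F]}|_C$, while $p^m$ does not.
\end{proof}

\subsection{Proof of the theorem}

We return to the weight system $\Omega$ and take realizations $(M_\nu,F_\nu)$ of levels $s_\nu\to\infty$. We drop the index $\nu$ from $M'$, $F_\alpha$, $F_\beta$ and the groups.

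Apply Lemma \ref{lem:gap} to the manifolds $F_\alpha$ and the cyclic groups $P_j=T_j\cap\ker\beta\cap\ker\gamma$. By Lemma \ref{lem:transverse}, lowering the levels does not change the submanifolds for large $\nu$. We may thus assume that the action of $G$ on $X=F_\alpha$ satisfies (i)--(iii) of Section \ref{sec:cohomology}, with $c$ independent of $\nu$. The numbers $m_\nu=s_\nu-1-3cn^2$ tend to infinity. Let $C_\nu\subset F_\alpha$ be the component given by Lemma \ref{lem:second}. It is a fixed point component of $T_{s_\nu}$ in $M_\nu$, different from $F_\nu$, and $\eps(C_\nu)\to\infty$.

The normal weights of $C_\nu$ in $M_\nu$ are of two kinds. Those tangent to $F_\alpha$ have the form $l_{i,\nu}\alpha$ with $v_p(l_{i,\nu})\le c$, and there is at least one of them. The representation of $K_\alpha$ normal to $F_\alpha$ is the same at $C_\nu$ as at $F_\nu$. So with suitable signs, the remaining weights are
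\[
\chi_i+k_{i,\nu}\alpha,\qquad k_{i,\nu}\in\Z,
\]
where $\chi_i$ runs through the members of $\Omega$ that are not multiples of $\alpha$. Pass to a subsequence along which $\dim C_\nu$ is constant and $l_{i,\nu}\to l_i$, $k_{i,\nu}\to k_i$ in $\Z_p$.

\begin{lemma}\label{lem:newsystem}
The characters $l_i\alpha$ and $\chi_i+k_i\alpha$ form a weight system $\Omega'$ that is realizable in dimension $n$.
\end{lemma}

\begin{proof}
They are nonzero, because $v_p(l_i)\le c$ and $\chi_i\notin\Q_p\alpha$. They include a multiple of $\alpha$ and they span $\Q_p^3$ modulo $\alpha$. So they form a weight system, and Lemma \ref{lem:limit} applies.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $\chi_i$ is a multiple of $\beta$, then $k_i=0$.
\end{lemma}

\begin{proof}
The signs of the members of $\Omega$ are arbitrary, so we may assume that $u\beta$ and $-u\beta$ never both occur. Fix $u$, and let $I$ be the set of indices with $\chi_i=u\beta$.

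Let $\V$ be the normal bundle of $F_\alpha$ in $M'$, and let $E\subset\V\otimes\C$ be the subbundle on which $K_\alpha$ acts by $u\beta$. For large $\nu$, distinct multiples of $\beta$ in $\pm\Omega$ remain distinct on $K_\alpha$, so $E$ has rank $|I|$. The group $G$ acts trivially on $E|_{F_\nu}$, and its weights on $E$ at $C_\nu$ are the $k_{i,\nu}\alpha$ with $i\in I$. Since $m_\nu\to\infty$, Corollary \ref{cor:chern} shows that the first three elementary symmetric polynomials of $(k_i)_{i\in I}$ vanish. By Newton's identities,
\begin{equation}\label{eq:sums}
\sum_{i\in I}k_i=\sum_{i\in I}k_i^2=\sum_{i\in I}k_i^3=0.
\end{equation}

Next let $\Lambda'$ be the module generated by $\Omega'$, and let $\gamma'\in\Omega'$ be the member corresponding to $\gamma$. If $k\ne k'$ are two of the values $k_i$, $i\in I$, then $u\beta+k\alpha$, $u\beta+k'\alpha$ and $\gamma'$ are independent. By Lemmas \ref{lem:unimodular} and \ref{lem:newsystem} they generate $\Lambda'$, and so
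\[
\Lambda'\cap\Q_p\alpha=\Z_p\,(k-k')\alpha.
\]
Thus all nonzero differences $k-k'$ have the same valuation $h$. For a fixed value $k'$, distinct values $k$ therefore give distinct residues of $(k-k')/p^h$ modulo $p$. So there are at most $p\le3$ values.

Now \eqref{eq:sums} is a Vandermonde system for the multiplicities of the at most three nonzero values, and it has only the trivial solution. Since $\Q_p$ has characteristic zero, no nonzero value occurs.
\end{proof}

\begin{cor}
Theorem \ref{main:weights} is true.
\end{cor}

\begin{proof}
Let $P_1\subset G$ be the subgroup of order $p$, acting on $M'$. The weights $u\alpha$ at $F_\nu$ are nontrivial on $P_1$ and the weights $u\beta$ are trivial on it. So $F_\beta$ is a component of $(M')^{P_1}$.

By Lemma \ref{lem:vanish}, for large $\nu$ the group $P_1$ acts trivially on $\V|_{C_\nu}$. So the component $N$ of $(M')^{P_1}$ containing $C_\nu$ has dimension at least $2b$, and
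\[
\dim N+\dim F_\beta\ge f+4b\ge f+2a+2b=\dim M'.
\]
By Frankel's theorem $N$ meets $F_\beta$, hence equals it. Then $C_\nu\subset F_\alpha\cap F_\beta=F_\nu$, contrary to the choice of $C_\nu$.
\end{proof}

From here on $n$ is again an arbitrary even number.

\begin{cor}
Theorem \ref{main:Fix} is true.
\end{cor}

\begin{proof}
Otherwise there is, for each $\nu$, a counterexample $M_\nu$ with $s=\nu$. By Lemma \ref{lem:gap}, along a subsequence there are a constant $c$ and levels $s_\nu\le\nu$ tending to infinity with $Y_\nu:=M_\nu^{T_c}=M_\nu^{T_{s_\nu}}$.

A subgroup of $T_{s_\nu}$ of index at most $p^{s_\nu-c}$ contains $p^{s_\nu-c}T_{s_\nu}=T_c$. By Lemma \ref{lem:fixedpoint}, $Y_\nu$ is therefore nonempty for large $\nu$. For the same reason, every $T_{s_\nu}$-orbit outside $Y_\nu$ has cardinality divisible by $p^{s_\nu-c}$. Counting cells in an equivariant cell decomposition gives
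\[
\chi(M_\nu)\equiv\chi(Y_\nu)\pmod{p^{s_\nu-c}}.
\]
Both sides have absolute value at most $B$ by \eqref{eq:betti}, so they are equal for large $\nu$. Since $M_\nu$ is a counterexample, some component $F_\nu$ of $Y_\nu$ must have $\eps(F_\nu)\ge\nu$.

The normal weights of $T_{s_\nu}$ at $F_\nu$ are nontrivial on $T_c$. For large $\nu$ they therefore have order greater than two, and the normal representation is a sum of complex lines. Lift the weights to $\Z_p^3$, and pass to a subsequence along which their number is constant and they converge. The limits are nonzero modulo $p^c$. Their reductions span $\FF_p^3$, because $T_1$ acts effectively. So they form a weight system, which is realizable in dimension $n$ by Lemma \ref{lem:limit}. This contradicts Theorem \ref{main:weights}.
\end{proof}

\begin{cor}
Theorem \ref{main:Hopf} is true.
\end{cor}

\begin{proof}
Let $s(n)$ be the larger of the numbers that Theorem \ref{main:Fix} provides for $p=2$ and $p=3$. If $M$ is not orientable, the action lifts to the orientation cover, whose Euler characteristic is $2\chi(M)$. So we may assume that $M$ is oriented. By Theorem \ref{main:Fix}, $\chi(M)$ is the Euler characteristic of a nonempty space whose odd Betti numbers vanish.
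\end{proof}

\section{Other groups}

\begin{proof}[Proof of Corollary \ref{main:groups}]
Let $P$ be a finite $p$-group of isometries, $p\in\{2,3\}$. By Lemma \ref{lem:fixedpoint}, a subgroup of bounded index fixes a point and hence embeds in $\mathrm{O}(n)$. By Jordan's theorem, a finite subgroup of $\mathrm{O}(n)$ has an abelian subgroup $A$ whose index is bounded in terms of $n$. The group $A$ is a product of at most $n$ cyclic groups. By Theorem \ref{main:Hopf}, at most two of them have order $p^{s(n)}$ or more. So $p^{s(n)}A$ is generated by two elements, and its index in $A$ is at most $p^{ns(n)}$.
\end{proof}

\begin{remark}\label{rem:five}
The transverse intersection used above need not exist for any prime $p\ge5$. The ring $\Z_p$ contains the $(p-1)$-st roots of unity, so we can form the weight system
\[
e_i-\zeta e_j,\qquad 1\le i<j\le3,\quad\zeta^{p-1}=1,
\]
which is the classical Fermat configuration. Two members with the same pair $(i,j)$ generate $\Z_pe_i+\Z_pe_j$, which contains $p-1\ge4$ members. Two members with different pairs generate a module containing a member with the third pair. So a subgroup that fixes two weight spaces always fixes a third one in their span. This limits the method, but it is not a counterexample. We do not know whether Theorem \ref{main:Hopf} holds for $p\ge5$.
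\end{remark}

\begin{thebibliography}{KWW21}

\bibitem[AB84]{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem[Bre72]{Bre} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[Fra61]{Fra} T. Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. 11 (1961), 165--174.

\bibitem[GFL26]{GFL} S. Guo, E. X. Fang and J. Lu, \emph{A metric with positive sectional curvature on $S^3\times S^3$}, arXiv:2609.11980.

\bibitem[Gro81]{Gro} M. Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. 56 (1981), 179--195.

\bibitem[Hat02]{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Ken13]{Ken} L. Kennard, \emph{On the Hopf conjecture with symmetry}, Geom. Topol. 17 (2013), 563--593.

\bibitem[KWW21]{KWW} L. Kennard, M. Wiemeler and B. Wilking, \emph{Splitting of torus representations and applications in the Grove symmetry program}, arXiv:2106.14723.

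\bibitem[LP26]{LP} X. Li and P. Petersen, \emph{Positive sectional curvature on products of spheres with Riemannian submersions onto both factors}, arXiv:2612.08416.

\bibitem[Mun19]{Mun} I. Mundet i Riera, \emph{Finite group actions on homology spheres and manifolds with nonzero Euler characteristic}, J. Topol. 12 (2019), 744--758.

\bibitem[Nie22]{Nie} J. Nienhaus, \emph{An improved four-periodicity theorem and a conjecture of Hopf with symmetry}, arXiv:2211.13151.

\bibitem[NW26]{NW} J. Nienhaus and D. Wulle, \emph{The Hopf conjecture with $T^3$-symmetry}, arXiv:2610.22173.

\bibitem[PS02]{PS} T. P\"uttmann and C. Searle, \emph{The Hopf conjecture for manifolds with low cohomogeneity or high symmetry rank}, Proc. Amer. Math. Soc. 130 (2002), 163--166.

\bibitem[RS05]{RS} X. Rong and X. Su, \emph{The Hopf conjecture for manifolds with abelian group actions}, Commun. Contemp. Math. 7 (2005), 121--136.

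\bibitem[SW08]{SW} X. Su and Y. Wang, \emph{The Hopf conjecture for positively curved manifolds with discrete abelian group actions}, Differential Geom. Appl. 26 (2008), 313--322.

\bibitem[Wei68]{Wei} A. Weinstein, \emph{A fixed point theorem for positively curved manifolds}, J. Math. Mech. 18 (1968), 149--153.

\bibitem[Wil03]{Wil} B. Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003), 259--297.

\bibitem[Wul26]{Wul} D. Wulle, \emph{Positive sectional curvature and circle symmetry on products of spheres}, arXiv:2612.19318.

\end{thebibliography}

\end{document}
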